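\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\utr}{\trianglelefteq}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\J}{J}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
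\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}

\title[Finite biatomic extensions]
{Finite biatomic extensions of\\ finite convex geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Wehrung found a finite \jsd\ lattice that is not a sublattice
of any finite, atomistic, \emph{biatomic}, \jsd\ lattice. We prove that meets
are the only obstacle: every finite \jsd\ lattice has an embedding into such
a lattice that preserves joins, bounds, and atoms. For embeddings that
preserve meets as well, we obtain the following.
\begin{itemize}
\item[---] Every finite \emph{lower bounded} lattice embeds, with its atoms
preserved, into a finite, atomistic, biatomic, lower bounded lattice.

\item[---] Some finite lattice has a zero-preserving embedding into a finite,
atomistic, biatomic, \jsd\ lattice, but no atom-preserving one.

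\item[---] Every finite \jsd\ lattice embeds into an atomistic, biatomic,
\jsd\ lattice that is \emph{algebraic}, and also into one that is complete
and \emph{well-founded}.
\end{itemize}
These results answer four of the six problems posed by Adaricheva and Wehrung.
\end{abstract}

\maketitle

\section{Introduction}

An atomic lattice is called \emph{biatomic} when each atom below a join
$a\vee b$ of nonzero elements already lies below $x\vee y$ for some atoms
$x\leq a$ and $y\leq b$, see \cite{Be,BB}. The model is Euclidean convexity,
where the convex hull of two nonempty convex sets is the union of the segments
from one to the other.

A finite set of points in a Euclidean space inherits a convex hull operator,
which makes it a \emph{convex geometry} in the sense of P.\,H.~Edelman and
R.\,E.~Jamison~\cite{EJ}. It seldom inherits biatomicity, since the endpoints
of the required segments are missing. One can add them, but the new points
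then call for further segments. The main question of this paper is whether,
among abstract convex geometries, finitely many new points always suffice.

The lattices of closed sets of the finite convex geometries with closed points
are the finite atomistic \emph{\jsd} lattices, where \jsdy\ is the implication
\[
x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z).
\]
K.\,V.~Adaricheva, V.\,A.~Gorbunov, and V.\,I.~Tumanov \cite{AGT} embedded
every finite \jsd\ lattice into an atomistic, biatomic, \jsd\ lattice, and
asked whether a finite one would do. Adaricheva and F.~Wehrung \cite{AW}
showed that it would not. They found a quasi-identity $\theta$ that holds in
the n{\oe}therian, atomistic, biatomic, \jsd\ lattices and fails for a
configuration of five points in the plane. They also showed that one round of
additions can always be carried out with finitely many atoms
\cite[Theorem~6.1]{AW}, and they asked whether there is a finite
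\emph{biatomic} extension if only joins, zero, and atoms are to be preserved
\cite[Problem~1]{AW}.

Our main result is that there is one: \emph{every finite atomistic convex
geometry is a subgeometry of a finite, atomistic, biatomic convex geometry},
see Theorem~\ref{T:Main} and Corollary~\ref{C:Main}. We do not add points one
at a time. We place the given geometry in an explicit geometry on a box of
integer vectors, which has all the segments we need but whose points are not
closed. A separate construction then makes the points closed and keeps the
segment property.

The rest of the paper concerns lattice embeddings. By Adaricheva \cite{Ad96}
and V.\,B.~Repnitskii \cite{Re}, a finite \emph{lower bounded} lattice embeds
into the subsemilattice lattice of a finite semilattice, which is biatomic.
As explained in \cite[Section~4]{AW}, embeddings of that kind cannot always
preserve atoms. Using closure operators on labeled chains, we prove in
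Theorem~\ref{T:LB} that a finite lower bounded lattice with $n$
join-irreducible elements has an atom-preserving embedding into an atomistic,
biatomic, lower bounded lattice with $2^n-1$ atoms. This answers
\cite[Problem~5]{AW} and the lower bounded half of \cite[Problem~1]{AW}. The
number of atoms is optimal up to a factor of about two.

Two negative results show the role of lower boundedness here. First,
\emph{every} finite \jsd\ lattice that is not lower bounded gives, after two
doublings, a counterexample to the question of \cite{AGT}, see
Theorem~\ref{T:Cycle}. Second, a lattice that does embed into a finite,
atomistic, biatomic, \jsd\ lattice need not do so with its atoms preserved,
see Theorem~\ref{T:NoAt}. This answers \cite[Problem~4]{AW}.

Finally, \cite[Problem~6]{AW} asks whether $\theta$ remains valid when
n{\oe}therianity is replaced by upper continuity or by well-foundedness.
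Infinite labeled chains show that both answers are negative. In fact, neither
condition excludes any finite \jsd\ lattice as a sublattice, see
Theorems~\ref{T:Alg} and~\ref{T:WF}.

\section{Convex geometries and biatomicity}\label{S:Basic}

A lattice with zero is \emph{atomic} if each nonzero element is above an atom,
and \emph{atomistic} if each element is a join of atoms. A lattice is
\emph{n{\oe}therian} (resp., \emph{well-founded}) if it satisfies the
ascending (resp., descending) chain condition. Following \cite{AW}, we list
between angle brackets what an embedding preserves, with $\at$ standing for
the predicate of being an atom. If a zero-preserving order-embedding sends $x$
to an atom, then $x$ is an atom. So for $\at$ we need only check that atoms go
to atoms.

A \emph{closure space} is a set $X$ with a closure operator $\cl=\cl_X$ on its
subsets such that $\cl(\es)=\es$. Its lattice of closed sets is denoted by
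$\Cl X$.

\begin{definition}\label{D:CG}
A closure space $X$ is
\begin{itemize}
\item a \emph{convex geometry}, if for every closed set $A$ and all
$x,y\notin A$, the relations $x\in\cl(A\cup\set{y})$ and
$y\in\cl(A\cup\set{x})$ imply that $x=y$;

\item \emph{atomistic}, if all singletons are closed;

\item \emph{join-hull commutative} (cf.\ \cite{KW}), if for all nonempty
closed sets $A$ and $B$,
\[
\cl(A\cup B)=\bigcup\setm{\cl\set{a,b}}{a\in A,\ b\in B};
\]

\item a \emph{subgeometry} of a closure space $Y$, if $X\subseteq Y$ and
$\cl_X(A)=\cl_Y(A)\cap X$ for all $A\subseteq X$.
\end{itemize}
\end{definition}

Thus an atomistic closure space $X$ is join-hull commutative if{f} $\Cl X$ is
biatomic, in which case we also call $X$ biatomic. The following facts are
standard, see \cite{EJ,AGT}.

\begin{lemma}\label{L:EJ}\hfill
\begin{enumerate}
\item A finite closure space $X$ is a convex geometry if{f} every closed set
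other than $X$ can be enlarged to a closed set by adding one point.

\item If $X$ is a finite convex geometry, then $\Cl X$ is \jsd, and
$|B\setminus A|=1$ whenever $B$ covers $A$ in $\Cl X$.

\item Every finite atomistic \jsd\ lattice is isomorphic to $\Cl X$ for some
finite atomistic convex geometry $X$.
\end{enumerate}
\end{lemma}

Let $L$ be a finite lattice. We write $\J(L)$ for its set of join-irreducible
elements and $p_*$ for the lower cover of $p\in\J(L)$. For $p,q\in\J(L)$, the
\emph{join-dependency} $p\DD q$ means that $p\neq q$ and some $k\in L$
satisfies $p\leq q\vee k$ and $p\nleq q_*\vee k$. This forces $p\nleq q$ and
$k\neq0$. All we need about lower bounded lattices is contained in the next
lemma, see \cite[Lemma~2.31 and Corollary~2.39]{FJN}.

\begin{lemma}\label{L:FJN}
Let $L$ be a finite lattice.
\begin{enumerate}
\item Let $p\in\J(L)$ and $a,b\in L$ satisfy $p\leq a\vee b$, $p\nleq a$, and
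$p\nleq b$. Then $p$ is below the join of those $q\in\J(L)$ such that $p\DD q$
and either $q\leq a$ or $q\leq b$.

\item $L$ is lower bounded if{f} the relation $\DD$ has no cycle.
\end{enumerate}
\end{lemma}

Both of our negative results use the following observation, which isolates an
idea from the proof of \cite[Theorem~7.1]{AW}.

\begin{lemma}\label{L:Stab}
Let $M$ be a \jsd\ lattice with zero and let $e\in M$.
\begin{enumerate}
\item If $x$ and $y$ are atoms, $x\nleq e$, and $x\vee e=y\vee e$, then $x=y$.

\item Let $M$ be n{\oe}therian, and let $(z_i)_{i<\omega}$ be a sequence of
atoms such that $z_0\nleq e$ and $z_i\leq z_{i+1}\vee e$ for all $i$. Then
$z_n=z_{n+1}$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $x\neq y$ would give $x\vee e=(x\wedge y)\vee e=e$. In (ii), the
elements $z_i\vee e$ form an increasing sequence strictly above $e$. Two
consecutive terms are equal, and (i) applies.
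\end{proof}

\section{Making a convex geometry atomistic}\label{S:Atom}

Atomistic extensions of finite convex geometries are known, see \cite{AGT} and
\cite[Proposition~5.1]{Ad14}. We need a construction that retains join-hull
commutativity.

Throughout this section, $Y$ is a finite convex geometry. We write $x\utr y$
for $x\in\cl\set{y}$. This is a partial ordering, and words such as
``greatest'' and ``below'' refer to it. The set $\cl\set{x}\setminus\set{x}$ is
closed, because by Lemma~\ref{L:EJ}(ii) it is the only possible lower cover of
$\cl\set{x}$. For $A\subseteq Y$, we put
\begin{equation}\label{Eq:cl'}
\cl'(A)=\begin{cases}
\cl(A\setminus\set{x})\cup\set{x}&(\text{if }A\text{ has a greatest element }x),\\
\cl(A)&(\text{otherwise}).
\end{cases}
\end{equation}

\begin{proposition}\label{P:Atom}
The pair $Y'=(Y,\cl')$ is an atomistic convex geometry, and every atomistic
subgeometry of $Y$ is a subgeometry of $Y'$. If $Y$ is join-hull commutative,
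then $Y'$ is biatomic.
\end{proposition}

\begin{proof}
In this proof ``closed'' refers to $\cl$. Let $\mathcal{C}$ consist of the
closed sets and of the sets $K\cup\set{z}$, where $z\in Y$ and $K$ is a closed
subset of $\cl\set{z}\setminus\set{z}$.

We show that $\cl'(A)$ is the least member of $\mathcal{C}$ containing $A$. It
belongs to $\mathcal{C}$, and $A\subseteq\cl'(A)\subseteq\cl(A)$. Suppose that
$A\subseteq K\cup\set{z}$, with $K$ and $z$ as above. If $z\notin A$, then
$\cl(A)\subseteq K$. If $z\in A$, then $z$ is the greatest element of $A$, and
$\cl'(A)\subseteq K\cup\set{z}$. Hence $\cl'$ is a closure operator with
$\Cl Y'=\mathcal{C}$. Taking $K=\es$, we see that $Y'$ is atomistic.

If $K\cup\set{z}$ is not closed, then $K$ is properly contained in the closed
set $\cl\set{z}\setminus\set{z}$, so $K$ can be enlarged to a closed set by one
point of the latter. By Lemma~\ref{L:EJ}(i), $Y'$ is a convex geometry.

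An atomistic subgeometry $X$ of $Y$ is an antichain. So $\cl'$ and $\cl$ agree
on the subsets of $X$ with at least two elements, and $X$ is a subgeometry
of~$Y'$.

Now let $Y$ be join-hull commutative. Every $A\in\mathcal{C}$ has the following
properties:
\begin{itemize}
\item[(a)] if $A$ is not closed, then it has a greatest element;
\item[(b)] if $A$ has a greatest element $x$, then $A\setminus\set{x}$ is closed;
\item[(c)] every element of $\cl(A)$ is below an element of $A$.
\end{itemize}

\setcounter{claim}{0}
\begin{claim}\label{Cl:Generic}
Let $A,B\in\mathcal{C}$, and let $p\in\cl(A\cup B)$ be below no element of
$A\cup B$. Then $p\in\cl'\set{a,b}$ for some $a\in A$ and $b\in B$.
\end{claim}

\begin{cproof}
By (c), $p\notin\cl(A)\cup\cl(B)$, so $A$ and $B$ are nonempty. Join-hull
commutativity and (c) give $a\in A$ and $b\in B$ with $p\in\cl\set{a,b}$. As
$p$ is below neither of them, $a$ and $b$ are incomparable. Thus
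$\cl\set{a,b}=\cl'\set{a,b}$.
\end{cproof}

Let $A,B\in\mathcal{C}$ be nonempty and let
$p\in\cl'(A\cup B)\setminus(A\cup B)$. We must find $a\in A$ and $b\in B$ with
$p\in\cl'\set{a,b}$.

Suppose first that $A\cup B$ has no greatest element. By Claim~\ref{Cl:Generic}
and symmetry, we may assume that $p\utr b$ for some $b\in B$ that is maximal in
$A\cup B$. Since $p\notin B$, the set $B$ is not closed, so by (a) its greatest
element is $b$. Some $a\in A\cup B$ is incomparable with $b$, and necessarily
$a\in A$. Then $p\in\cl\set{a,b}=\cl'\set{a,b}$.

Suppose next that $A\cup B$ has a greatest element $x$, say $x\in A$. By (b),
the set $A_0=A\setminus\set{x}$ is closed and $B_0=B\setminus\set{x}$ belongs
to $\mathcal{C}$. Moreover, $p\in\cl(A_0\cup B_0)$. If $p\utr b$ for some
$b\in B_0$, then $p\in\cl\set{b}\cup\set{x}=\cl'\set{x,b}$. Otherwise $p$ is
below no element of $A_0\cup B_0$, and Claim~\ref{Cl:Generic} applies to $A_0$
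and $B_0$.
\end{proof}

\section{Embedding finite convex geometries}\label{S:Main}

Let $d$ and $m$ be positive integers. On $\set{0,\dots,m}^d$ we use the
componentwise ordering $\leq$ and the componentwise maximum $\vee$, and $e_i$
denotes the $i$th unit vector.

\begin{definition}\label{D:Box}
The closure space $G(d,m)$ consists of the nonzero vectors in
$\set{0,\dots,m}^d$. A subset $A$ is closed if
\begin{enumerate}
\item $a\vee b\in A$, for all $a,b\in A$;
\item $te_i\in A$, whenever $a\in A$, $1\leq i\leq d$, and $0<t<a_i$.
\end{enumerate}
\end{definition}

For $1\leq i\leq d$, we define a partial ordering $\sqsubseteq_i$ on $G(d,m)$ by
\[
x\sqsubseteq_i y\quad\text{if{f}}\quad
x_i<y_i,\ \text{ or }\ (x_i=y_i\text{ and }y\leq x).
\]
Note that a tie is won by the smaller vector.

\begin{lemma}\label{L:BoxCl}
Let $A\subseteq G(d,m)$ and $x\in G(d,m)$. Then $x\in\cl(A)$ if{f} for every
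$i$ with $x_i>0$ there is $a\in A$ such that $x\sqsubseteq_i a$.
\end{lemma}

\begin{proof}
Let $R$ be the set of all $x$ with the stated property. Clearly $A\subseteq R$.
Let $x,y\in R$ and $(x\vee y)_i>0$. If, say, $(x\vee y)_i=x_i$, then
$x\vee y\sqsubseteq_i x$. Hence $x\vee y\in R$. Similarly, $0<t<x_i$ implies
that $te_i\sqsubseteq_i x$, so $te_i\in R$. Thus $R$ is closed, and
$\cl(A)\subseteq R$.

Conversely, let $x\in R$ and $x_i>0$, and choose $a\in A$ with
$x\sqsubseteq_i a$. Put $z^{(i)}=x_ie_i$ if $x_i<a_i$, and $z^{(i)}=a$
otherwise. In both cases $z^{(i)}\in\cl(A)$, $z^{(i)}\leq x$, and the $i$th
coordinate of $z^{(i)}$ is $x_i$. So $x$ is the join of the vectors $z^{(i)}$,
and $x\in\cl(A)$.
\end{proof}

\begin{lemma}\label{L:Box}
$G(d,m)$ is a join-hull commutative convex geometry.
\end{lemma}

\begin{proof}
If $A$ and $B$ are closed, then so is
$A\cup B\cup\setm{a\vee b}{a\in A,\ b\in B}$, directly from
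Definition~\ref{D:Box}. This gives join-hull commutativity.

Let $A$ be closed and let $x,y\notin A$ satisfy $x\in\cl(A\cup\set{y})$ and
$y\in\cl(A\cup\set{x})$. By Lemma~\ref{L:BoxCl}, there is $i$ such that $x_i>0$
and $x\sqsubseteq_i a$ holds for no $a\in A$. Then $x\sqsubseteq_i y$. It
follows that $y_i>0$ and that $y\sqsubseteq_i a$ holds for no $a\in A$. Hence
$y\sqsubseteq_i x$, and so $x=y$.
\end{proof}

\begin{theorem}\label{T:Main}
Every finite convex geometry $X$ is a subgeometry of a finite, join-hull
commutative convex geometry. If $X$ is atomistic, then it is a subgeometry of a
finite, atomistic, biatomic convex geometry.
\end{theorem}

\begin{proof}
We may assume that $m=|X|$ is positive. We start from the representation of $X$
by linear orderings, due to Edelman and Jamison \cite{EJ}. Choose $d\geq1$
maximal chains of $\Cl X$ such that every closed set is an intersection of
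members of these chains. By Lemma~\ref{L:EJ}(ii), the $i$th chain consists of
the sets $\setm{x}{r_i(x)\leq k}$, for $0\leq k\leq m$, where
$r_i\colon X\to\set{1,\dots,m}$ is a bijection. A point $x$ lies outside
$\cl_X(A)$ if{f} one of these sets contains $A$ but not $x$. Therefore,
\begin{equation}\label{Eq:Orders}
x\in\cl_X(A)\quad\text{if{f}}\quad
\text{for every }i\text{ there is }a\in A\text{ with }r_i(x)\leq r_i(a).
\end{equation}
Put $r(x)=(r_1(x),\dots,r_d(x))\in G(d,m)$. All coordinates of $r(x)$ are
positive. Since $r_i$ is one-to-one, $r(x)\sqsubseteq_i r(a)$ is equivalent to
$r_i(x)\leq r_i(a)$. Comparing \eqref{Eq:Orders} with Lemma~\ref{L:BoxCl}, we
see that $r$ identifies $X$ with a subgeometry of $G(d,m)$. The first assertion
now follows from Lemma~\ref{L:Box}, and the second from
Proposition~\ref{P:Atom}.
\end{proof}

\begin{corollary}\label{C:Main}
Every finite \jsd\ lattice $L$ has a $\seq{\vee,0,1,\at}$-embedding into a
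finite, atomistic, biatomic, \jsd\ lattice.
\end{corollary}

\begin{proof}
Principal ideals inherit all the properties required of the target, so we may
disregard the unit. By \cite{AGT}, $L$ has a lattice embedding, preserving zero
and atoms, into a finite atomistic \jsd\ lattice. By Lemma~\ref{L:EJ}(iii), we
may thus assume that $L=\Cl X$ for a finite atomistic convex geometry $X$. Let
$Y$ be a finite, atomistic, biatomic convex geometry with subgeometry~$X$. The
map $A\mapsto\cl_Y(A)$ from $\Cl X$ to $\Cl Y$ preserves joins, the empty set,
and singletons. It is one-to-one because $\cl_Y(A)\cap X=A$.
\end{proof}

In particular, no universal sentence in the language $\seq{\vee,0,1,\at}$ can
play the role of $\theta$.

\section{Labeled chains}\label{S:Chains}

In this section $L$ is an algebraic lattice, for example a finite one. A
\emph{labeled chain} over $L$ is a chain $Y$ with a map $\tau$ from $Y$ to the
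set of compact elements of $L$. For $A\subseteq Y$ and $p\in Y$, we put
\begin{gather}
A_{>p}=\setm{a\in A}{a>p},\qquad
F_A(p)=\bigvee\setm{\tau(a)}{a\in A_{>p}},\notag\\
\cl(A)=A\cup\setm{p\in Y}{|A_{>p}|\geq2\text{ and }\tau(p)\leq F_A(p)}.
\label{Eq:ChainCl}
\end{gather}

\begin{lemma}\label{L:ChainCl}
Formula \eqref{Eq:ChainCl} makes $Y$ an atomistic closure space, and $\Cl Y$ is
an algebraic lattice. Furthermore, $F_{A\vee B}(p)=F_A(p)\vee F_B(p)$, for all
$A,B\in\Cl Y$ and $p\in Y$.
\end{lemma}

\begin{proof}
If $q\in\cl(A)\setminus A$ and $q>p$, then $|A_{>p}|\geq2$ and
$\tau(q)\leq F_A(p)$. Hence $F_{\cl(A)}=F_A$, and $\cl(A)_{>p}$ has at least two
elements only if $A_{>p}$ does. This yields the idempotence of $\cl$ and the
last assertion. Sets with at most one element are closed. Since labels are
compact, $\cl(A)$ is the union of the closures of the finite subsets of $A$, so
$\Cl Y$ is algebraic.
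\end{proof}

For $p\in Y$ and $\alpha\in L$, we put
$Y(p,\alpha)=\setm{a\in Y}{a>p\text{ and }\tau(a)\leq\alpha}$.

\begin{definition}\label{D:Split}
The labeled chain $Y$ \emph{splits} if the following holds for all $p\in Y$ and
all compact $\alpha,\beta\in L$ with $\tau(p)\leq\alpha\vee\beta$,
$\tau(p)\nleq\alpha$, and $\tau(p)\nleq\beta$. The set
$Y(p,\alpha)\times Y(p,\beta)$ is nonempty, and for each of its elements
$(a_0,b_0)$ it contains a pair $(a,b)$ such that
\[
a\leq a_0,\qquad b\leq b_0,\qquad\tau(p)\leq\tau(a)\vee\tau(b).
\]
\end{definition}

For such a pair we have $a\neq b$, because $\tau(p)\nleq\alpha$. Therefore,
$p\in\cl\set{a,b}$.

\begin{proposition}\label{P:Split}
Suppose that $Y$ splits. Then $\Cl Y$ is biatomic, and the rule
\[
\varphi(x)=\setm{p\in Y}{\tau(p)\leq x}
\]
defines a lattice homomorphism $\varphi\colon L\to\Cl Y$. It is an embedding if
every element of $L$ is a join of labels.
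\end{proposition}

\begin{proof}
Let $A,B\in\Cl Y$ and $p\in(A\vee B)\setminus(A\cup B)$. Choose finite sets
$A_0\subseteq A_{>p}$ and $B_0\subseteq B_{>p}$ with $p\in\cl(A_0\cup B_0)$.
Then $A_0\not\subseteq B$ and $B_0\not\subseteq A$. Let $\alpha$ and $\beta$ be
the joins of the labels of $A_0$ and of $B_0$, respectively, so that
$\tau(p)\leq\alpha\vee\beta$.

If $\tau(p)\leq\alpha$, then $A_0$ is a singleton $\set{a}$, since $p\notin A$.
As $a\notin B$, we get $p\in\cl\set{a,b}$ for any $b\in B_0$. The case
$\tau(p)\leq\beta$ is symmetric. In the remaining case, let $(a,b)$ be given by
Definition~\ref{D:Split} for $a_0=\min A_0$ and $b_0=\min B_0$. If
$|A_0|\geq2$, then $a\in\cl(A_0)\subseteq A$. If $|A_0|=1$, then
$\tau(a_0)=\alpha$ and we may replace $a$ by~$a_0$. So we may assume that
$a\in A$, and likewise that $b\in B$. Since $p\in\cl\set{a,b}$, the lattice
$\Cl Y$ is biatomic.

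Each $\varphi(x)$ is closed, and $\varphi$ preserves meets. Let
$p\in\varphi(x\vee y)$ lie in neither $\varphi(x)$ nor $\varphi(y)$. There are
compact $\alpha\leq x$ and $\beta\leq y$ with $\tau(p)\leq\alpha\vee\beta$, so
Definition~\ref{D:Split} gives $a\in\varphi(x)$ and $b\in\varphi(y)$ with
$p\in\cl\set{a,b}$. Hence $\varphi$ preserves joins. The last assertion is
clear.
\end{proof}

The next lemma will serve in Section~\ref{S:Inf} to verify \jsdy.

\begin{lemma}\label{L:Defect}
Let $A,B,C\in\Cl Y$ satisfy $A\vee B=A\vee C$. Put $H=A\vee B$ and
$E=A\vee(B\cap C)$, and let $p\in H\setminus E$. Then $\tau(p)\leq F_H(p)$, and
both $B\setminus E$ and $C\setminus E$ contain elements greater than $p$.
\end{lemma}

\begin{proof}
The point $p$ lies outside one of the sets $A\cup B$ and $A\cup C$, and in the
closure of both. Thus $|H_{>p}|\geq2$ and $\tau(p)\leq F_H(p)$, that is,
$p\in\cl(H_{>p})$. If $B_{>p}\subseteq E$, then
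$H_{>p}\subseteq\cl(A_{>p}\cup B_{>p})\subseteq E$, whence $p\in E$, a
contradiction. The same argument applies to $C$.
\end{proof}

\section{Embedding finite lower bounded lattices with their atoms}\label{S:LB}

\begin{theorem}\label{T:LB}
Every finite lower bounded lattice $L$ has a
$\seq{\vee,\wedge,0,1,\at}$-embedding into an atomistic, biatomic, lower bounded
lattice with $2^{|\J(L)|}-1$ atoms.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:FJN}(ii), we can write $\J(L)=\set{j_1,\dots,j_n}$ in such a way
that $j_s\DD j_t$ implies $s<t$. Let $Y$ be the set of all nonempty subsets of
$\J(L)$, with labels $\tau(P)=\bigvee P$. For distinct $P,Q\in Y$, let $P<Q$
hold if the element of least index in their symmetric difference belongs to
$P$. This lexicographic rule makes $Y$ a chain.

We prove that $Y$ splits. Let $\tau(P)\leq\alpha\vee\beta$, with
$\tau(P)\nleq\alpha$ and $\tau(P)\nleq\beta$. For $\gamma\in\set{\alpha,\beta}$,
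let $r(\gamma)$ be the least index $r$ such that $j_r\in P$ and
$j_r\nleq\gamma$, and put
\[
P_\gamma=\setm{j_s\in P}{s<r(\gamma)}\cup
\setm{j_s\in\J(L)}{s>r(\gamma)\text{ and }j_s\leq\gamma}.
\]
All elements of $P_\gamma$ are below $\gamma$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Cover}
$\tau(P)\leq\bigvee P_\alpha\vee\bigvee P_\beta$. In particular, $P_\alpha$ and
$P_\beta$ are nonempty.
\end{claim}

\begin{cproof}
Let $j_s\in P$. If $j_s\leq\gamma$ for some $\gamma\in\set{\alpha,\beta}$, then
$j_s\in P_\gamma$. Otherwise $s\geq r(\alpha)$ and $s\geq r(\beta)$. By
Lemma~\ref{L:FJN}(i), $j_s$ is then below a join of elements $j_t$ with $t>s$,
each of them below $\alpha$ or below $\beta$. They all belong to
$P_\alpha\cup P_\beta$.
\end{cproof}

\begin{claim}\label{Cl:Least}
$P_\gamma$ is the least element of $Y(P,\gamma)$, for
$\gamma\in\set{\alpha,\beta}$.
\end{claim}

\begin{cproof}
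Put $r=r(\gamma)$. The sets $P$ and $P_\gamma$ first differ at $j_r\in P$, so
$P_\gamma\in Y(P,\gamma)$. Let $Q\in Y(P,\gamma)$, and let $P$ and $Q$ first
differ at $j_t$. Then $j_t\in P$, and $t\leq r$ since $j_r\in P\setminus Q$. If
$t<r$, then $P_\gamma$ and $Q$ first differ at $j_t\in P_\gamma$. If $t=r$, then
$Q\subseteq P_\gamma$. In both cases $P_\gamma\leq Q$.
\end{cproof}

So the pair $(P_\alpha,P_\beta)$ satisfies Definition~\ref{D:Split} for every
$(a_0,b_0)$. By Proposition~\ref{P:Split}, $\Cl Y$ is biatomic and
$\varphi\colon L\to\Cl Y$ is a lattice embedding. We have $\varphi(0)=\es$ and
$\varphi(1)=Y$. If $x$ is an atom of $L$, then $\varphi(x)$ has the single
element $\set{x}$.

Finally, let $\set{P}\DD\set{Q}$ hold in $\Cl Y$. Then $P\neq Q$, and there is a
closed set $K$ such that $P\notin K$ and $P\in\cl(K\cup\set{Q})$. By
\eqref{Eq:ChainCl}, this requires $Q>P$. Hence there is no $\DD$-cycle, and
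$\Cl Y$ is lower bounded.
\end{proof}

\begin{remark}\label{Rk:Size}
For $n\geq3$, consider the closure space on $\set{p,q_1,\dots,q_{n-1}}$ whose
only nonclosed subset is $\set{q_1,\dots,q_{n-1}}$. Its lattice is atomistic and
lower bounded. Put $q_I=\bigvee_{i\in I}q_i$. In any biatomic
$\seq{\vee,0,\at}$-extension, each nonempty proper subset $I$ of
$\set{1,\dots,n-1}$, with complement $I^c$, gives an atom $x_I\leq q_I$ such that
$p\leq x_I\vee q_{I^c}$. If $x_I=x_J$, then $p\leq q_J\vee q_{I^c}$, so
$I\subseteq J$, and by symmetry $I=J$. Counting $p$, the extension has at least
$2^{n-1}-1$ atoms.
\end{remark}

\section{Every join-dependency cycle is an obstruction}\label{S:Cycle}

For a finite lattice $L$ and $p\in\J(L)$, we put
\[
L^p=\setm{(x,\eps,\delta)\in L\times\two\times\two}
{\text{if }p\leq x\text{ and }\eps=1,\text{ then }\delta=1},
\]
where $\two=\set{0,1}$. This lattice arises from $L$ by two of the doublings of
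A.~Day~\cite{Day}. Meets are computed componentwise. So are joins, except that
the last coordinate is raised to $1$ when the definition demands it. We identify
$x\in L$ with $(x,0,0)$, and we put $q=(0,1,0)$ and $s=(0,0,1)$. Then
$\J(L^p)=\J(L)\cup\set{q,s}$, and for all $x,y\in L$,
\begin{equation}\label{Eq:Lp}
s\leq q\vee x\ \text{ if{f} }\ p\leq x,\qquad\qquad
(q\vee x)\wedge(q\vee y)=q\vee(x\wedge y).
\end{equation}

\begin{lemma}\label{L:Double}
If $L$ is \jsd\ \textup{(}resp., lower bounded\textup{)}, then so is $L^p$.
\end{lemma}

\begin{proof}
Let $L$ be \jsd, let $h=a\vee b=a\vee c$ in $L^p$, and put
$e=a\vee(b\wedge c)$. The first two coordinates of $e$ and $h$ agree. Suppose
that $e<h$. Then the last coordinate is $0$ in $e$ and in $a$. It is $1$ in $h$,
and this value is not forced by the first two coordinates. So it is $1$ in both
$b$ and $c$, hence in $e$, a contradiction.

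The first projection $\rho\colon L^p\to L$ is a homomorphism, and for $j\in\J(L)$
the inequality $j\leq y$ is equivalent to $j\leq\rho(y)$. Since
$\rho(q)=\rho(s)=0$, a relation $j\DD j'$ in $L^p$ with $j\in\J(L)$ implies that
$j'\in\J(L)$ and that $j\DD j'$ in $L$. As $q$ is join-prime, $q\DD j'$ never
holds. Hence every $\DD$-cycle of $L^p$ is a $\DD$-cycle of $L$.
\end{proof}

\begin{theorem}\label{T:Cycle}
Let $L$ be a finite lattice and let $p\in\J(L)$ lie on a $\DD$-cycle. Then $L^p$
has no lattice embedding into a n{\oe}therian, atomistic, biatomic, \jsd\
lattice.
\end{theorem}

\begin{proof}
Suppose that $L^p$ is a sublattice of such a lattice $M$. Going round the cycle,
we obtain $p_i\in\J(L)$ and nonzero $k_i\in L$, for $i<\omega$, such that
$p_0=p$ and
\[
p_i\leq p_{i+1}\vee k_i,\qquad p_i\nleq(p_{i+1})_*\vee k_i,\qquad
p_i\nleq p_{i+1}.
\]
We construct atoms $z_i$ of $M$ such that
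\begin{equation}\label{Eq:zi}
z_i\leq q\vee p_i\quad\text{and}\quad z_i\nleq q\vee(p_i)_*.
\end{equation}
Let $z_0$ be an atom below $s$ and not below $0_L$. Since
$s\wedge(q\vee p_*)=s\wedge1_L=0_L$, it satisfies \eqref{Eq:zi}, and
$z_0\nleq1_L$. Given $z_i$, we have $z_i\leq(q\vee p_{i+1})\vee k_i$. By
biatomicity, there is an atom $z_{i+1}\leq q\vee p_{i+1}$ with
$z_i\leq z_{i+1}\vee k_i$. If $z_{i+1}\leq q\vee(p_{i+1})_*$, then
\eqref{Eq:Lp} gives
\[
z_i\leq q\vee\bigl(p_i\wedge((p_{i+1})_*\vee k_i)\bigr)\leq q\vee(p_i)_*,
\]
which is false. So $z_{i+1}$ satisfies \eqref{Eq:zi}.

By Lemma~\ref{L:Stab}(ii) with $e=1_L$, there is $n$ such that $z_n=z_{n+1}$.
But then $z_n\leq q\vee(p_n\wedge p_{n+1})\leq q\vee(p_n)_*$, a contradiction.
\end{proof}

Together with Theorem~\ref{T:LB} and Lemma~\ref{L:Double}, this characterizes
lower boundedness in terms of biatomic extensions.

\begin{corollary}\label{C:CharLB}
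A finite lattice $L$ is lower bounded if{f} for every $p\in\J(L)$, the lattice
$L^p$ embeds into a finite, atomistic, biatomic, \jsd\ lattice.
\end{corollary}

\section{An atom that no embedding preserves}\label{S:NoAt}

\begin{theorem}\label{T:NoAt}
There are an atomistic, biatomic convex geometry $X$ on nine points, a
$\seq{\vee,\wedge,0,1}$-sublattice $L$ of $\Cl X$, and an atom $a$ of $L$, such
that no lattice embedding of $L$ into a n{\oe}therian, biatomic, \jsd\ lattice
sends $a$ to an atom.
\end{theorem}

The set $X$ is the disjoint union of $U=\set{a_1,a_2,u,v}$ and
$V=\set{b,c,d,k,q}$. To each $o\in V$ we attach a binary relation $R_o$ on $U$:
\begin{align*}
R_k&=\set{(u,v),(u,a_2)},&
R_q&=\set{(v,a_1),(v,a_2),(u,a_1)},\\
R_c&=\set{(v,u),(v,a_1),(v,a_2)},&
R_d&=\set{(a_1,u),(a_1,v),(a_1,a_2)},
\end{align*}
and $R_b$ consists of the pairs $(x,y)$ such that $x$ precedes $y$ in the list
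$v,a_2,u,a_1$. For $O\subseteq V$ and $I\subseteq U$, we put
$R_O=\bigcup_{o\in O}R_o$, and $R_O[I]$ denotes the set of all $y$ such that
$(x,y)\in R_O$ for some $x\in I$.

We call $O$ \emph{small} if it is contained in one of $\set{k,q}$, $\set{k,d}$,
and $\set{b,c,q}$. A set that is not small has a two-element subset that is not
small. We define
\begin{equation}\label{Eq:Nine}
\cl(O\cup I)=\begin{cases}
O\cup I\cup R_O[I]&(\text{if }O\text{ is small}),\\
O\cup U&(\text{otherwise}).
\end{cases}
\end{equation}

\begin{lemma}\label{L:Nine}
$X$ is an atomistic, biatomic convex geometry.
\end{lemma}

\begin{proof}
For small $O$, the relation $R_O$ is transitive and irreflexive. Indeed, this is
seen by inspection for each $R_o$ and for $R_k\cup R_q$, $R_k\cup R_d$, and
$R_c\cup R_q$, and the last of these is contained in $R_b$. Hence
\eqref{Eq:Nine} defines a closure operator. Singletons are closed. Every point of
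$\cl(A)$ lies in the closure of at most two points of $A$, which implies
biatomicity.

Let $O\cup I$ be a closed set other than $X$. If $I=U$, then any further point
can be added to it. Otherwise $O$ is small, and we can add a point of
$U\setminus I$ that has no $R_O$-successor in $U\setminus I$. By
Lemma~\ref{L:EJ}(i), $X$ is a convex geometry.
\end{proof}

Put $a=\set{a_1,a_2}$ and $p=\set{a_1,a_2,u}$, and let $\mathcal{D}$ be the set
of all unions, the empty one included, of the sets $a$, $p$, and $\set{v}$. It
is closed under intersections. The following table lists $I\cup R_o[I]$ for the
three generators $I$.
\[
\begin{array}{c|ccccc}
I&b&c&d&k&q\\ \hline
a&p&a&U&a&a\\
p&p&p&U&U&p\\
\set{v}&U&U&\set{v}&\set{v}&a\cup\set{v}
\end{array}
\]
All entries belong to $\mathcal{D}$. Therefore,
\[
L=\setm{A\in\Cl X}{A\cap U\in\mathcal{D}}
\]
is a $\seq{\vee,\wedge,0,1}$-sublattice of $\Cl X$, and $a$ is an atom of $L$.
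We identify $v$ and the points of $V$ with the corresponding singletons, which
belong to $L$. The table gives the following relations in $L$:
\begin{gather}
a\leq v\vee q,\qquad v\leq p\vee k,\qquad p\leq v\vee c,\qquad
p\leq a\vee b,\qquad p\leq a\vee d;\label{Eq:Pos}\\
a\nleq v,\qquad a\nleq k\vee q,\qquad a\nleq k\vee d,\qquad
a\nleq b\vee q;\label{Eq:Neg}\\
(p\vee q)\wedge(c\vee k)=p,\qquad(p\vee q)\wedge(v\vee q)=a\vee q;
\label{Eq:Meet1}\\
(p\vee q)\wedge(a\vee q\vee c)=(v\vee q)\wedge(a\vee q\vee k)=a\vee q.
\label{Eq:Meet2}
\end{gather}

\begin{proof}[Proof of Theorem~\textup{\ref{T:NoAt}}]
Suppose that $L$ is a sublattice of a n{\oe}therian, biatomic, \jsd\ lattice $M$
in which $a$ is an atom.

\setcounter{claim}{0}
\begin{claim}\label{Cl:NoMix}
Every atom $z\leq p\vee q$ of $M$ satisfies $z\leq p$ or $z\leq a\vee q$.
\end{claim}

\begin{cproof}
Suppose that $z\nleq p$. Then $z\nleq c\vee k$, by \eqref{Eq:Meet1}. From
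\eqref{Eq:Pos} we get $p\vee q\leq(v\vee q)\vee c$ and
$v\vee q\leq(p\vee q)\vee k$. So biatomicity yields atoms $z_0=z,z_1,z_2,\dots$
such that
\[
z_{2i}\leq p\vee q,\qquad z_{2i+1}\leq v\vee q,\qquad
z_{2i}\leq z_{2i+1}\vee c,\qquad z_{2i+1}\leq z_{2i+2}\vee k.
\]
By Lemma~\ref{L:Stab}(ii) with $e=c\vee k$, we have $z_n=z_{n+1}$ for some $n$.
Then $z_n\leq a\vee q$, by \eqref{Eq:Meet1}. By \eqref{Eq:Meet2}, the inequality
$z_{i+1}\leq a\vee q$ implies $z_i\leq a\vee q$, for either parity of~$i$. Hence
$z\leq a\vee q$.
\end{cproof}

By \eqref{Eq:Pos} and biatomicity, there is an atom $v'\leq v$ with
$a\leq v'\vee q$, and then an atom $p'\leq p$ with $v'\leq p'\vee k$. Since
$a\leq(p'\vee q)\vee k$, there is also an atom $z\leq p'\vee q$ with
$a\leq z\vee k$. We now apply Lemma~\ref{L:Stab}(i) three times, with $x=a$ and
with elements $e$ taken from \eqref{Eq:Neg}.

By Claim~\ref{Cl:NoMix} and \eqref{Eq:Pos}, either $z\leq a\vee d$ or
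$z\leq a\vee q$. Taking $e=k\vee d$ or $e=k\vee q$ accordingly, we get $z=a$.
Thus $a\leq p'\vee q$, while $p'\leq a\vee b$. Taking $e=b\vee q$, we get $p'=a$.
Thus $v'\leq a\vee k$, while $a\leq v'\vee q$. Taking $e=k\vee q$, we get $v'=a$.
This contradicts $a\nleq v$.
\end{proof}

\section{Algebraic and well-founded extensions}\label{S:Inf}

We return to the notation of Section~\ref{S:Chains}.

\begin{theorem}\label{T:Alg}
Every algebraic \jsd\ lattice $L$, in particular every finite one, has a lattice
embedding into an algebraic, atomistic, biatomic, \jsd\ lattice.
\end{theorem}

\begin{proof}
Let $K$ be the set of compact elements of $L$, zero included. Give $K$ any linear
ordering, and order $\mathbb{Z}\times K$ lexicographically. Let $Y$ be the set of
nonempty finite sequences over $\mathbb{Z}\times K$ in dictionary order, a
sequence being smaller than its proper extensions. The label of a sequence is the
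second component of its last term.

For all $p<p'$ in $Y$, every $\gamma\in K$ labels a point strictly between $p$
and $p'$. Indeed, if $p'$ extends $p$, with next term $(n,\delta)$, then we append
$(n-1,\gamma)$ to $p$. Otherwise we append $(0,\gamma)$. Repeating this, we find
infinitely many such points. As $Y$ has no greatest element, it follows that $Y$
splits. By Lemma~\ref{L:ChainCl} and Proposition~\ref{P:Split}, it remains to
prove that $\Cl Y$ is \jsd.

Suppose that $A$, $B$, $C$, $H$, $E$, and $p$ are as in Lemma~\ref{L:Defect}.
Repeated use of that lemma shows that $B_{>p}$ and $C_{>p}$ are infinite. Let
$\gamma\leq F_B(p)\wedge F_C(p)$ be compact. Choose finite sets
$B_0\subseteq B_{>p}$ and $C_0\subseteq C_{>p}$, each with at least two elements
and with labels whose join is above $\gamma$. Every point with label $\gamma$
strictly between $p$ and $\min(B_0\cup C_0)$ belongs to $B\cap C$. Hence $E_{>p}$
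is infinite (take $\gamma=0$), and $F_B(p)\wedge F_C(p)\leq F_E(p)$.

Now $F_H(p)=F_A(p)\vee F_B(p)=F_A(p)\vee F_C(p)$, so the \jsdy\ of $L$ gives
\[
\tau(p)\leq F_H(p)=F_A(p)\vee\bigl(F_B(p)\wedge F_C(p)\bigr)\leq F_E(p).
\]
Thus $p\in E$, a contradiction.
\end{proof}

The assumption of algebraicity cannot simply be dropped, since by
\cite[Example~11.9]{We} some \jsd\ lattice embeds into no complete, upper
continuous, \jsd\ lattice.

\begin{theorem}\label{T:WF}
Every finite \jsd\ lattice $L$ has a $\seq{\vee,\wedge,0,1}$-embedding into a
countable, complete, well-founded, atomistic, biatomic, \jsd\ lattice.
\end{theorem}

We may assume that $0\neq1$ in $L$. By downward induction on $x\in L$, we define
a countable, well-ordered labeled chain $W(x)$. The chain $W(1)$ is one point,
with label~$1$. For $x<1$, let $y_1,\dots,y_k$ list all the elements strictly
above $x$. Then $W(x)$ consists of $\omega$ successive copies of the ordered sum
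$W(y_1)+\dots+W(y_k)$, followed by one point with label $x$. We call these copies
of the $W(y_i)$ the \emph{blocks} of $W(x)$. Every point of $W(x)$ but the last
has a label strictly above $x$.

\begin{lemma}\label{L:Word}
Let $x\in L$.
\begin{enumerate}
\item Let $\alpha\geq x$. The first point of $W(x)$ whose label is below $\alpha$
has label $\alpha$.

\item Let $\alpha\geq x$ and $p\in W(x)$, with $\tau(p)\nleq\alpha$. The first
point of $W(x)$ after $p$ whose label is below $\alpha$ exists and has
label~$\alpha$.

\item Let $\lambda$ be a limit point of $W(x)$. There is $p_0<\lambda$ such that
all labels in the open interval $(p_0,\lambda)$ are strictly above
$\tau(\lambda)$, and every $y>\tau(\lambda)$ labels a cofinal subset of that
interval.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $x$. A block $W(y)$ with $y\nleq\alpha$ has no label
below $\alpha$. If $x=\alpha$, then all blocks are of this kind, and the last
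point of $W(x)$ is the one required in (i) and (ii). If $x<\alpha$, then the
blocks $W(y)$ with $y\leq\alpha$ occur cofinally among the blocks. We obtain (i)
from (i) for the first of them. We obtain (ii) from (ii) for the block of $p$ if
it is one of them, and otherwise from (i) for the first of them after $p$.

Every block has a last point. So a limit point of $W(x)$ is either a limit point
of a block, to which the induction hypothesis applies, or the last point of
$W(x)$, for which (iii) holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:WF}}]
Let $\infty$ be the last point of $W(0)$ and put $Y=W(0)\setminus\set{\infty}$.
The labels of $Y$ are exactly the nonzero elements of $L$. In
Definition~\ref{D:Split} the elements $\alpha$ and $\beta$ are necessarily
nonzero, so $Y$ splits by Lemma~\ref{L:Word}(ii). Hence $\Cl Y$ is biatomic and
$\varphi\colon L\to\Cl Y$ is a $\seq{\vee,\wedge,0,1}$-embedding. To obtain
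\jsdy, we pass to a sublattice.

Call $A\subseteq Y$ \emph{sup-closed} if it contains every limit point
$\lambda\in Y$ below which $A$ is cofinal. Let $M$ be the set of sup-closed
members of $\Cl Y$. It is closed under arbitrary intersections, so it is a
complete lattice.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Sub}
$M$ is a sublattice of $\Cl Y$ containing the range of $\varphi$.
\end{claim}

\begin{cproof}
Each $\varphi(x)$ is sup-closed, by Lemma~\ref{L:Word}(iii). A union of two
sup-closed sets is sup-closed, so it suffices to prove that $\cl(A)$ is sup-closed
whenever $A$ is. Let $\cl(A)$ be cofinal below a limit point
$\lambda\in Y\setminus A$. Then $A$ is not cofinal below $\lambda$. Hence there is
$p\in\cl(A)$ such that $p<\lambda$, $[p,\lambda]\cap A=\es$, and
$\tau(\lambda)<\tau(p)$. Since $A_{>p}=A_{>\lambda}$, it follows from
\eqref{Eq:ChainCl} that $\lambda\in\cl(A)$.
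\end{cproof}

As $M$ contains the empty set and all singletons, it is atomistic and biatomic.

\begin{claim}\label{Cl:WF}
$\Cl Y$, and therefore $M$, is countable and well-founded.
\end{claim}

\begin{cproof}
For $A\in\Cl Y$ and $y\in L$, the set
\[
I_y(A)=\setm{p\in Y}{|A_{>p}|\geq2\text{ and }y\leq F_A(p)}
\]
is an initial segment of $Y$ that depends monotonically on $A$. These finitely
many segments determine the subset $N(A)=\setm{p}{p\in I_{\tau(p)}(A)}$ of $A$.

The set $A\setminus N(A)$ is finite. Indeed, at most two of its points $p$ satisfy
$|A_{>p}|\leq1$. If $p<p'$ are among the others, then
$F_A(p)\geq F_A(p')\vee\tau(p')>F_A(p')$, so there are at most $|L|$ others.

The initial segments of $Y$ form a countable well-ordered set. Hence $\Cl Y$ is
countable. Along a descending sequence of closed sets, the segments $I_y$ are
eventually constant, thus so is $N$, and thus so is the finite remainder.
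\end{cproof}

\begin{claim}\label{Cl:SD}
$M$ is \jsd.
\end{claim}

\begin{cproof}
Let $A,B,C\in M$ satisfy $A\vee B=A\vee C$, define $H$ and $E$ as in
Lemma~\ref{L:Defect}, and suppose that $H\neq E$. By that lemma, the supremum
$\lambda$ of $H\setminus E$ in $W(0)$ is a limit point, and each of
$H\setminus E$, $B$, and $C$ is cofinal below $\lambda$. Put $x=\tau(\lambda)$.

The maps $F_A$, $F_B$, $F_C$, and $F_E$ are antitone and $L$ is finite. So they
take constant values $\alpha$, $\beta$, $\gamma$, and $\eps$ on an interval
$I=(p_0,\lambda)$, which we choose as in Lemma~\ref{L:Word}(iii). We have
$\beta>x$, $\gamma>x$, and $\alpha\vee\beta=\alpha\vee\gamma$, whence
$\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma)$. We show that
\begin{equation}\label{Eq:Goal}
\alpha\vee\beta\leq\eps,\quad\text{and}\quad|E_{>p}|\geq2\ \text{ for all }p\in I.
\end{equation}

Suppose that $\beta\wedge\gamma>x$. The points of $I$ with label
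$\beta\wedge\gamma$ are cofinal in $I$, and by \eqref{Eq:ChainCl} they belong to
$B\cap C$. This gives \eqref{Eq:Goal}.

Suppose that $\beta\wedge\gamma=x\neq0$. Then $\lambda\in Y$, and
$\lambda\in B\cap C$ because $B$ and $C$ are sup-closed. Thus
$\eps\geq\alpha\vee x=\alpha\vee\beta>x$. So for $p\in I$, the set $E_{>p}$
contains $\lambda$ and at least one other point.

Suppose that $\beta\wedge\gamma=x=0$. Then $\lambda=\infty$ and
$\eps\geq\alpha=\alpha\vee\beta>0$. So $E_{>p}$ is nonempty for all $p\in I$, and
hence infinite for all $p\in I$.

This proves \eqref{Eq:Goal}. Now take $p\in I\cap(H\setminus E)$. Then
$\tau(p)\leq F_H(p)=\alpha\vee\beta\leq F_E(p)$, so $p\in E$, a contradiction.
\end{cproof}

The lattice $M$ has all the required properties.
\end{proof}

Algebraic lattices are complete and upper continuous, and $\theta$ fails in a
finite \jsd\ lattice, see the proof of \cite[Corollary~7.5]{AW}. So
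Theorems~\ref{T:Alg} and~\ref{T:WF} have the following consequence.

\begin{corollary}\label{C:Theta}
A lattice quasi-identity that holds in all complete, upper continuous
\textup{(}resp., complete, well-founded\textup{)}, atomistic, biatomic, \jsd\
lattices holds in all finite \jsd\ lattices. In particular, $\theta$ is valid in
neither class.
\end{corollary}

\section{Open problems}\label{S:Pbs}

The extension in Theorem~\ref{T:Main} has $(|X|+1)^d-1$ points, where $d$ is the
number of chains used to represent $X$. Remark~\ref{Rk:Size} gives only a singly
exponential lower bound.

\begin{problem}
Is there a constant $c$ such that every atomistic convex geometry on $n$ points is
a subgeometry of an atomistic, biatomic convex geometry on at most $c^n$ points?
\end{problem}

The lattice of Theorem~\ref{T:NoAt} is not atomistic, and the proof uses its
join-irreducible element $p>a$.

\begin{problem}
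Let $L$ be an \emph{atomistic} $\seq{\vee,\wedge,0}$-sublattice of a finite,
atomistic, biatomic, \jsd\ lattice. Must $L$ have an atom-preserving embedding
into a lattice with those four properties?
\end{problem}

We also do not know whether Theorems~\ref{T:Alg} and~\ref{T:WF} can be combined.

\begin{problem}
Does every finite \jsd\ lattice embed into an atomistic, biatomic, \jsd\ lattice
that is both algebraic and well-founded?
\end{problem}

\end{document}
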